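\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=2.4cm]{geometry}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ind}{\!\uparrow}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\title[Multiplicity-free induced characters]{Multiplicity-free induced characters of symmetric groups: smaller degrees and the remaining families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subgroup of $S_n$ is called multiplicity-free if one of its irreducible characters induces to a multiplicity-free character of $S_n$. Turek listed these subgroups for $n\geq66$ and, for $n\geq73$, found the characters concerned for all but two families. We list the subgroups for every $n\geq18$; exactly sixteen further groups appear. We also determine, in every degree, the characters that were left open. To do so we decide when a multiplicity-free product $s_\mu s_\nu$ of Schur functions has a constituent in common with $s_{\mu'}s_\nu$ or with $s_{\mu'}s_{\nu'}$.
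\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a subgroup of the symmetric group $S_n$. Following Turek \cite{Tur}, we call a character $\rho$ of $G$ \emph{induced-multiplicity-free} if no irreducible character occurs twice in $\rho\ind^{S_n}$, and we call $G$ \emph{multiplicity-free} if it has such a character. Subgroups are always taken up to conjugacy in $S_n$. The main theorem of \cite{Tur} classifies the multiplicity-free subgroups for $n\geq66$. Here we lower this bound to $18$, and we answer the question about the characters of these groups which is left open there.

\begin{definition}
Let $\varepsilon$ be the linear character of $S_m\wr S_h$ given by the sign of the permutation of the $h$ blocks. We also regard it as a character of $S_k\times S_m\wr S_h$. The kernels of $\varepsilon\times\sgn$ on these two groups, where $\sgn$ is the sign of the ambient symmetric group, are denoted by $T_{m,h}$ and $T_{k,m,h}$. The kernel of $\sgn\boxtimes\,\varepsilon$ on $S_k\times S_2\wr S_2$ is denoted by $N_k$.
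\end{definition}

\begin{theorem}\label{groups}
Let $n\geq18$. The multiplicity-free subgroups of $S_n$ are precisely the groups of degree $n$ below, where $k,l\geq1$, $m\geq2$ and $h\geq3$:
\begin{enumerate}
\item $S_n$, $A_n$;
\item $S_k\times S_l$, $(S_k\times S_l)\cap A_n$, $A_k\times S_l$ with $k\neq2$, and $A_k\times A_l$ with $k,l\neq2$;
\item $S_k\times S_m\wr S_2$ and, unless $2m-3\leq k\leq2m$, its intersection with $A_n$ and $T_{k,m,2}$;
\item $S_k\times S_2\wr S_h$ and, if $k\geq2h+2$, its intersection with $A_n$;
\item $S_m\wr S_2$, $(S_m\wr S_2)\cap A_n$, $A_m\wr S_2$, $T_{m,2}$;
\item $S_2\wr S_h$, $(S_2\wr S_h)\cap A_n$;
\item $S_m\wr S_3$, $(S_m\wr S_3)\cap A_n$, $T_{m,3}$;
\item $S_k\times L$, $A_k\times L$, $(S_k\times L)\cap A_n$, for $L$ equal to $\mathrm{AGL}_1(\F_5)$, $\mathrm{PGL}_2(\F_5)$, $\mathrm{ASL}_3(\F_2)$ or $\mathrm{P\Gamma L}_2(\F_8)$, of degree $5$, $6$, $8$ or $9$ respectively;
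\item $A_k\times S_2\wr S_2$, $N_k$, $T_{k,2,3}$, $T_{k,2,4}$;
\item $S_1\times A_m\wr S_2$ with $m$ a square;
\item $S_2\wr A_h$ with $h\in\{11,12,16,20,24\}$, and $T_{2,h}$ with $h\in\{9,12,13,16,17,20,24,28,32\}$;
\item $A_6\wr S_3$ and $\langle A_6\wr S_3,(\tau,\tau,\tau)\rangle$, where $\tau\in S_6$ is a transposition.
\end{enumerate}
\end{theorem}

Families (i)--(x) form the list of \cite[Theorem~1.2]{Tur}, which is therefore valid without change for all odd $n\geq19$. The fourteen groups in (xi) have multiplicity-free permutation characters, so they are covered by Godsil and Meagher \cite{GM}. The two groups in (xii) do not have this property and appear to be new.

Our second result concerns the characters. For $n\geq73$ the irreducible induced-multiplicity-free characters are found in \cite{Tur}, except for the last three groups in (ii) and for the non-elementary characters of the last three groups in (v). The second problem reduces to the first. For partitions $\mu$ and $\nu$ put
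\[
I_1(\mu,\nu)=\langle s_\mu s_\nu,s_{\mu'}s_\nu\rangle,\qquad
I_2(\mu,\nu)=\langle s_\mu s_\nu,s_\mu s_{\nu'}\rangle,\qquad
I_3(\mu,\nu)=\langle s_\mu s_\nu,s_{\mu'}s_{\nu'}\rangle .
\]
Conjugating both partitions preserves these numbers, and exchanging the partitions exchanges $I_1$ and $I_2$. Up to these two operations, Stembridge's theorem (Theorem~\ref{stem}) says that a product $s_\mu s_\nu$ with $\mu,\nu$ non-empty is multiplicity-free exactly in the following cases:
\begin{itemize}
\item[(A)] $\mu=(a)$ and $\nu$ is arbitrary;
\item[(B)] $\mu=(a,a)$ and $\nu=((p+r)^s,p^q)$, with $a,p,q,r,s\geq2$;
\item[(C)] $\mu=(a^b)$, and $\nu$ is either $(c^{d-1},c-t)$ with $0\leq t\leq c$ (\emph{type I}) or $(c+t,c^{d-1})$ with $t\geq0$ (\emph{type II}), where $a,b,c,d\geq1$.
\end{itemize}

\begin{theorem}\label{chars}
Let $k,l\geq1$, $\mu\vdash k$ and $\nu\vdash l$. An irreducible constituent of the restriction of $\chi^\mu\boxtimes\chi^\nu$ to one of the groups $G$ below is induced-multiplicity-free if and only if $s_\mu s_\nu$ is multiplicity-free and
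\begin{enumerate}
\item for $G=A_k\times S_l$: $\mu=\mu'$ or $I_1(\mu,\nu)=0$;
\item for $G=(S_k\times S_l)\cap A_{k+l}$: $(\mu,\nu)=(\mu',\nu')$ or $I_3(\mu,\nu)=0$;
\item for $G=A_k\times A_l$: $I_1(\mu,\nu)=0$ if $\mu\neq\mu'$, $I_2(\mu,\nu)=0$ if $\nu\neq\nu'$, and $I_3(\mu,\nu)=I_3(\mu',\nu)=0$ if neither partition is self-conjugate.
\end{enumerate}
The pairs for which $I_1$, $I_2$ or $I_3$ vanishes are determined by Proposition~\ref{row} in case \textnormal{(A)}, by Propositions~\ref{twoI3} and~\ref{twoI12} in case \textnormal{(B)}, and by Propositions~\ref{nearI1} and~\ref{nearI23} in case \textnormal{(C)}.
\end{theorem}

Statements (i)--(iii) are routine, and the substance of the theorem lies in the five propositions. Four of them are lists of inequalities in the parameters. The fifth says that the values of $t$ with $I_2\neq0$, or with $I_3\neq0$, form an interval. It gives a numerical test for this interval to be non-empty and formulae for its two ends. We state two of its special cases here, since they show the arithmetic that is involved.

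\begin{proposition}\label{rectangles}
Let $a>b$ and $c\neq d$ be positive integers and put $D=a-b+c-d$. There is a partition $\lambda$ such that both $s_\lambda$ and $s_{\lambda'}$ occur in $s_{(a^b)}s_{(c^d)}$ if and only if
\begin{enumerate}
\item $c>d$ and $D$ divides a member of $\{a,b\}\cap\{c,d\}$, or
\item $c<d$, $b=c$, and $D$ is zero or divides $b$.
\end{enumerate}
\end{proposition}

For $(c,d)=(a,b)$ this is the divisibility criterion of \cite[Proposition~1.3]{Tur}.

\begin{proposition}\label{semigroup}
Let $\nu=(c^{d-1},c-t)$ with $e=c-d>0$, and let $\mu$ be a rectangle containing $(d^d)$. Let $r$ and $\bar r$ be the remainders of $c$ modulo $e$ and $e+1$. Then $s_\mu s_\nu$ and $s_\mu s_{\nu'}$ have a common constituent if and only if $c$ is a non-negative integer combination of $e$ and $e+1$ and
\[ r(e-r)\leq t\leq c-\bar r(e+1-\bar r).\]
\end{proposition}

\subsection{Background}

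The case of the trivial character is the classification of Gelfand pairs $(S_n,G)$. Saxl \cite{Sax} produced a short list of candidates for $n>18$. Wildon \cite{Wil} settled the problem for $n\geq66$, and Godsil and Meagher \cite{GM} settled it for all $n$. Anderson, Humphries and Nicholson \cite{AHN} found the subgroups all of whose irreducible characters are induced-multiplicity-free.

Arbitrary characters were taken up by Turek, building on the classifications of multiplicity-free products by Stembridge \cite{Ste} and of multiplicity-free plethysms by Bessenrodt, Bowman and Paget \cite{BBP}. He remarks that his list persists for $n=65$ and that $T_{2,32}$ must be added for $n=64$. Our proof of Theorem~\ref{groups} follows his strategy and uses those of his results which already hold for $n\geq18$. Some of them rest on machine computation and on the classification of finite simple groups. We need no further machine computation, and Theorem~\ref{chars} does not depend on these results.

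The main tool for case (C) comes from the theory of tilings. We encode common constituents by height functions in the sense of Thurston \cite{Thu}. The extension formula of McShane \cite{McS} and the connectivity of height functions under local moves are standard in that theory, and we reprove what we need.

\subsection{Outline}

In \S\ref{prelim} we fix notation and state the results that we quote. Cases (A) and (B) are treated in \S\ref{thin}, and case (C) in \S\ref{near}, which ends with the proofs of Propositions~\ref{rectangles} and~\ref{semigroup}. Subgroups are studied in \S\ref{subgroups}. The two theorems are deduced in \S\ref{final}.

\section{Preliminaries}\label{prelim}

\subsection{Partitions and words}

We identify a partition with its Young diagram, so that $\lambda\cup\mu$ and $\lambda\cap\mu$ are the union and the intersection of diagrams. We write $\lambda+\mu$ for the partwise sum and $\lambda\sqcup\mu$ for the partition formed by the parts of both. A partition is \emph{linear} if it is a single row or column. The \emph{complement} of $\sigma\subseteq(c^d)$ in $(c^d)$ is $(c-\sigma_d,\dots,c-\sigma_1)$.

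The \emph{word} of a partition inside a rectangle records its boundary from the bottom left to the top right, with $H$ for a step to the right and $V$ for a step upwards. Extra letters $V$ at the start or $H$ at the end do not change the partition. Taking the complement reverses the word. The \emph{profile} of $\lambda$ is the function
\[ f_\lambda(x)=|x|+2\,|\{(i,j)\in\lambda: j-i=x\}|\qquad(x\in\Z).\]
The letters $H$ and $V$ are its steps $+1$ and $-1$. The position in a word with $j$ letters $H$ before it and $i$ letters $V$ after it is the point $(j-i,j+i)$ of the graph. Note that $f_\lambda(x)\equiv x\pmod2$, and that $\lambda\subseteq\mu$ if and only if $f_\lambda\leq f_\mu$.

\subsection{Products of Schur functions}

We use the standard facts of \cite[Chapter~I]{Mac}, including the involution $\omega\colon s_\lambda\mapsto s_{\lambda'}$. A character $\rho$ of $G\leq S_n$ \emph{corresponds} to the Frobenius characteristic of $\rho\ind^{S_n}$. A \emph{fat hook} is a partition with exactly two part sizes. It is \emph{near rectangular} if deleting some row or column leaves a rectangle.

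\begin{theorem}[{\cite[Theorem~3.1, Remark~3.5(a)]{Ste}}]\label{stem}
For non-empty $\mu$ and $\nu$, the product $s_\mu s_\nu$ is multiplicity-free if and only if, possibly after exchanging $\mu$ and $\nu$, one of the following holds: $\mu$ is linear; $\mu$ is a rectangle with two rows or two columns and $\nu$ is a fat hook; $\mu$ is a rectangle and $\nu$ is rectangular or near rectangular. A product of three Schur functions of positive degree is never multiplicity-free.
\end{theorem}

In particular, a multiplicity-free subgroup has at most two orbits.

\begin{lemma}\label{mackey}
Let $\mu$ and $\tilde\mu$ be rectangles. For $\sigma\subseteq\mu\cap\tilde\mu$ let $\pi$ and $\tau$ be the complements of $\sigma$ in $\tilde\mu$ and $\mu$ respectively. Then
$\langle s_\mu s_\nu,s_{\tilde\mu}s_{\tilde\nu}\rangle=\sum_\sigma\langle s_{\nu/\pi},s_{\tilde\nu/\tau}\rangle$.
\end{lemma}

\begin{proof}
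We have $s_{\tilde\mu}^\perp(s_\mu s_\nu)=\sum_\sigma s_{\mu/\sigma}\cdot s_{\tilde\mu/\sigma}^\perp s_\nu$, where $s_{\mu/\sigma}=s_\tau$ and $s_{\tilde\mu/\sigma}=s_\pi$.
\end{proof}

\begin{lemma}\label{nearLR}
Let $\nu$ be as in \textnormal{(C)}, let $\pi$ and $\rho$ have at most $d$ parts, and put $\kappa=(c-\rho_d,\dots,c-\rho_1)\in\Z^d$. Then $s_\rho$ occurs in $s_{\nu/\pi}$ if and only if
\begin{enumerate}
\item in type I: $\kappa/\pi$ is a horizontal strip of size $t$; equivalently, $\pi\subseteq(c^d)$ and $\rho$ is obtained from the complement of $\pi$ by removing a horizontal strip of size $t$;
\item in type II: $\pi_1\geq\kappa_1\geq\pi_2\geq\dots\geq\pi_d\geq\kappa_d$ and $|\pi|-|\kappa|=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\mathrm{GL}_d$-modules, $V_\kappa=\det^c\otimes V_\rho^*$, while $V_\nu$ is $\det^c\otimes V_{(t)}^*$ in type I and $\det^c\otimes V_{(t)}$ in type II. Hence the multiplicity of $V_\nu$ in $V_\pi\otimes V_\rho$ equals that of $V_\kappa$ in $V_\pi\otimes V_{(t)}$, respectively that of $V_\pi$ in $V_\kappa\otimes V_{(t)}$. Now apply Young's rule. The second form of (i) follows by exchanging $\pi$ and $\rho$.
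\end{proof}

\subsection{Plethysms and wreath products}

An irreducible character of $M\wr S_h$ is either \emph{elementary}, that is, it lies over $\rho\boxtimes\dots\boxtimes\rho$ for one irreducible character $\rho$ of $M$, or it is induced from a product of at least two elementary characters of groups $M\wr S_{h_i}$. The elementary characters of $S_m\wr S_h$ correspond to the plethysms $s_\nu\circ s_\mu$.

\begin{theorem}[{from \cite[Theorem~1.1]{BBP}}]\label{bbp}
Let $\mu\vdash m$ and $\nu\vdash h$ with $m,h\geq2$ and $mh\geq18$. If $h\geq3$, then $s_\nu\circ s_\mu$ is multiplicity-free if and only if $m=2$ and $\nu$ is linear, or $\nu=(1^3)$ and $\mu\in\{(6),(1^6)\}$. If $h=2$, it is multiplicity-free whenever $\mu$ is linear.
\end{theorem}

Put $E_h=s_{(h)}\circ s_{(2)}$ and $F_h=s_{(1^h)}\circ s_{(2)}$. By \cite[I.8, Example~6]{Mac}, $E_h$ is the sum of the $s_\lambda$ over all $\lambda\vdash2h$ with even parts. Likewise $F_h$ is the sum of the $s_{ss[\alpha]}$ over all $\alpha\vdash h$ with distinct parts, where $\lambda=ss[\alpha]$ has $\ell(\alpha)$ diagonal boxes and satisfies $\lambda_i=\alpha_i+i$ and $\lambda'_i=\alpha_i+i-1$ for $i\leq\ell(\alpha)$.

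\begin{lemma}[{\cite[Lemmas~5.1 and 5.5]{Tur}}]\label{sums}
\leavevmode
\begin{enumerate}
\item Let $k,m\geq2$ and $\nu,\bar\nu\vdash2$. The function $s_{(1^k)}(s_\nu\circ s_{(m)})+s_{(k)}(s_{\bar\nu}\circ s_{(1^m)})$ is not multiplicity-free if $2m-3\leq k\leq2m$. For all other $k$ it is multiplicity-free when $\nu=(1^2)$.
\item For $k,h\geq1$, the function $s_{(1^k)}E_h+s_{(k)}\,\omega E_h$ is multiplicity-free if and only if $k\geq2h+2$.
\end{enumerate}
\end{lemma}

\subsection{Multiplicity-free subgroups}

We often use the following standard fact. Let $N=\ker\eta$ have index two in $G$, let $\rho$ be an irreducible character of $G$, and let $\rho_N$ be an irreducible constituent of its restriction to $N$. Then
\begin{equation}\label{index2}
\rho_N\ind^G=\rho\ \text{ if }\rho=\rho\times\eta,\qquad \rho_N\ind^G=\rho+\rho\times\eta\ \text{ otherwise.}
\end{equation}
Note also that every overgroup of a multiplicity-free subgroup is multiplicity-free. The next two theorems collect the remaining results that we take from \cite{Tur}.

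\begin{theorem}[{from \cite[Theorem~3.6]{Tur}}]\label{SkL}
Let $k\geq2$ and $k+l\geq18$, and let $L\leq S_l$ not contain $A_l$. Then $S_k\times L$ is multiplicity-free if and only if $L$ is $S_m\wr S_2$ with $m\geq2$, or $S_2\wr S_h$ with $h\geq3$, or one of the four groups in Theorem~\ref{groups}\textnormal{(viii)}. Its irreducible induced-multiplicity-free characters $\chi^\lambda\boxtimes\rho$ are as follows.
\begin{enumerate}
\item For $S_m\wr S_2$ with $m\geq3$ they correspond to $s_{(1^k)}(s_\nu\circ s_{(m)})$ and $s_{(k)}(s_\nu\circ s_{(1^m)})$, where $\nu\vdash2$.
\item For $S_2\wr S_h$ they correspond to $s_{(1^k)}E_h$ and $s_{(k)}\,\omega E_h$, and if $h\leq4$ also to $s_{(1^k)}F_h$ and $s_{(k)}\,\omega F_h$.
\item For $\mathrm{P\Gamma L}_2(\F_8)$, $\lambda$ is any linear partition and $\rho$ is any of the three linear characters.
\item For each linear $\lambda$, the possible $\rho$ include three of the four linear characters of $S_2\wr S_2$, both real linear characters of $\mathrm{AGL}_1(\F_5)$ and of $\mathrm{PGL}_2(\F_5)$, and the characters of degree $3$ of $\mathrm{ASL}_3(\F_2)$.
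\end{enumerate}
\end{theorem}

\begin{theorem}\label{known}
Let $a_n$ be the number of solutions of $x^2=1$ in $S_n$.
\begin{enumerate}
\item A multiplicity-free subgroup $G\leq S_n$ has order at least $n!/a_n$. If $G$ is also primitive and does not contain $A_n$, then $n\leq12$, and $|G|\leq1512$, $1440$, $7920$, $95040$ for $n=9,10,11,12$ respectively.
\item If $k+l\geq9$, a multiplicity-free subgroup of $S_k\times S_l$ whose projections contain $A_k$ and $A_l$ contains $A_k\times A_l$.
\item Let $m\geq5$. A transitive multiplicity-free subgroup of $S_m\wr S_2$ either belongs to Theorem~\ref{groups}\textnormal{(v)} or lies in $M\wr S_2$ for some $M\leq S_m$ not containing $A_m$.
\item For $h\geq8$, the proper transitive subgroups of $S_2\wr S_h$ of index at most $2h+4$ are $S_2\wr A_h$, $(S_2\wr S_h)\cap A_{2h}$, $T_{2,h}$ and $T_{2,h}\cap A_{2h}$.
\item Let $l\geq13$ and let $L\leq S_l$ not contain $A_l$. If $S_1\times L$ is multiplicity-free, then $l=2m$ and $L$ lies in $S_m\wr S_2$ or $S_2\wr S_m$. It is multiplicity-free when $L$ is one of these two groups, $(S_m\wr S_2)\cap A_{2m}$ or $T_{m,2}$. For $L=A_m\wr S_2$ it is so if and only if $m$ is a square.
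\end{enumerate}
\end{theorem}

\begin{proof}
In \cite{Tur}, see Lemma~2.46, Corollary~2.51 and Remark~2.52 for (i); Corollary~2.59 for (ii); Lemma~2.61 and Corollary~2.62 for (iii); Lemma~4.7 for (iv); and Propositions~3.7 and~7.1 and Corollary~7.3 for (v).
\end{proof}

\section{Rectangles with one or two rows}\label{thin}

In this section $g$ denotes the number of boxes of $\nu'$ outside $\nu$.

\subsection{One row}

Part (ii) below is a form of \cite[Lemma~2.15]{Tur}.

\begin{proposition}\label{row}
Let $\mu=(a)$ and put $\nu_0=\infty$.
\begin{enumerate}
\item $I_1\neq0$ if and only if $\nu$ has at least $a$ addable boxes.
\item $I_2\neq0$ if and only if $|\nu_i-\nu'_i|\leq1$ for all $i\geq1$ and $g\leq a$.
\item $I_3\neq0$ if and only if $\nu_i\leq\nu'_i+1$ for all $i\geq1$ and $g\leq a\leq\sum_{i\geq1}\min(\nu_{i-1},\nu'_i+1)-|\nu|$.
\end{enumerate}
\end{proposition}

\begin{proof}
The shape $\lambda/\nu$ is a horizontal strip when $\nu_i\leq\lambda_i\leq\nu_{i-1}$ for all $i$, and a vertical strip when $\nu_i\leq\lambda_i\leq\nu_i+1$ for all $i$. A strip of both kinds is a set of addable boxes, which gives (i). In (ii) and (iii) we need a partition $\lambda\supseteq\nu\cup\nu'$ of size $|\nu|+a$ with $\lambda_i\leq\min(\nu_{i-1},\nu'_{i-1})$, respectively $\lambda_i\leq\min(\nu_{i-1},\nu'_i+1)$. If the lower and upper bounds are consistent, every intermediate size occurs. Finally, by conjugation, $\nu'_i\leq\nu_{i-1}$ holds for all $i$ if and only if $\nu_i\leq\nu'_i+1$ holds for all $i$.
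\end{proof}

\subsection{Two rows}

Let $\mu$ and $\nu$ be as in (B). Put
\[ W=p+r,\qquad L=q+s,\qquad u=p-s,\qquad w=W-L,\]
so that $\nu=(W^s,p^q)$ and $\nu'=(L^p,s^r)$. For a partition $\xi$ write $\delta\xi=\xi_1-\xi_2$.

If $s_\lambda$ occurs in $s_\mu s_\nu$, then $\lambda/\nu$ has at most two boxes in each column. Since $q,s\geq2$, such a shape consists of three partitions $\xi^1,\xi^2,\xi^3$ lying in the rows $\{1,2\}$, $\{s+1,s+2\}$ and $\{L+1,L+2\}$, and these share no column. Hence $s_{\lambda/\nu}=s_{\xi^1}s_{\xi^2}s_{\xi^3}$. By the Clebsch--Gordan rule, for such a shape of size $2a$ the function $s_\lambda$ occurs in $s_\mu s_\nu$ if and only if
\[ \Delta_\nu(\lambda)=(\delta\xi^1,\delta\xi^2,\delta\xi^3)\]
is a \emph{triangle}, meaning that no entry exceeds the sum of the other two.

\begin{proposition}\label{twoI3}
In case \textnormal{(B)}, $I_3\neq0$ if and only if $\nu$ and $a$ satisfy a line of the following table.
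\[
\begin{array}{rll}
\toprule
&\text{shape of }\nu&\text{conditions}\\
\midrule
1&u=w=0;\text{ or }w=0,\ q=2;\text{ or }w<0,\ p=2,\ s\in\{2,r\}&g\leq2a\leq g+12\\
2&(u,w)=(2,0);\text{ or }p=2,\ s=r+2&g\leq2a\leq g+8\\
3&(u,w)=(2,2);\text{ or }r=w=2&g\leq2a\leq g+8\\
4&(u,w)=(0,2)&a\in\{s,s+2\}\\
5&(u,w)=(1,0)&r\leq3,\ r\leq a\leq5\\
6&p=2,\ s=r+1&r\leq3,\ q+r-2\leq a\leq q+3\\
7&(u,w)=(0,1)&s\leq3,\ s\leq a\leq5\\
8&(u,w)=(1,1)&-1\leq r-s\leq2\text{ and}\\
&&\max(s,r-1)\leq a\leq\min(r,s)+3\\
9&(u,w)=(1,2)&q=2,\ s+1\leq a\leq s+2\\
10&(u,w)=(2,1)&s=2,\ r+1\leq a\leq r+3\\
\bottomrule
\end{array}
\]
\end{proposition}

\begin{proof}
We seek $\lambda$ such that $s_\lambda$ and $s_{\lambda'}$ both occur in $s_\mu s_\nu$. As $\nu'\subseteq\lambda$, comparing column lengths gives
\begin{equation}\label{columns}
\nu_j\leq\nu'_j+2\quad\text{for all }j.
\end{equation}
For $j=1$ this says $w\leq2$, whence $p\leq L$. If $w<0$, then $j=L$ gives $p=2$, and either $s=2$ or $j=s$ gives $s\in\{r,r+1,r+2\}$. If $w\geq0$ and $u<0$, then $j=s$ gives $q=2$ and $w=0$. If $w\geq0$ and $u\geq3$, then $j=p+1$ gives $L=p$, so $r=w=2$. Otherwise $u,w\in\{0,1,2\}$. Thus $\nu$ has one of the listed shapes, and all of these satisfy \eqref{columns}.

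Both $\lambda/\nu$ and $\lambda'/\nu$ must have at most two boxes in each column. This confines the boxes of $\lambda$ outside $\nu\cup\nu'$ to the following rectangles, given as rows times columns, and their transposes:
\begin{align*}
X&=\{1,2\}\times\bigl(\{L+1,L+2\}\setminus[1,W]\bigr),\\
Y&=\bigl(\{s+1,s+2\}\cap[1,p]\bigr)\times\bigl(\{L+1,L+2\}\cap[1,W]\bigr),\\
Z&=\bigl(\{s+1,s+2\}\cap[p+1,W]\bigr)^2.
\end{align*}
No two of $X,X',Y,Y',Z$ share a row or a column. So $\lambda$ is given by an arbitrary choice of partitions $x,\tilde x\subseteq X$, $y,\tilde y\subseteq Y$ and $z\subseteq Z$, where $\tilde x$ and $\tilde y$ are added in transposed position, and
\[2a=g+|x|+|\tilde x|+|y|+|\tilde y|+|z|.\]
Passing to $\lambda'$ exchanges $x$ with $\tilde x$, $y$ with $\tilde y$, and $z$ with $z'$. From the diagrams we read off the following data.
\[
\begin{array}{rcccll}
\toprule
&X&Y&Z&g&\Delta_\nu(\lambda)\\
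\midrule
1&(2^2)&\varnothing&(2^2)&\text{even}&(\delta x,\ \delta z,\ \delta\tilde x')\\
2&(2^2)&\varnothing&\varnothing&\text{even}&(\delta x,\ 0,\ \delta\tilde x')\\
3&\varnothing&(2^2)&\varnothing&\text{even}&(0,\ \delta y,\ \delta\tilde y')\\
4&\varnothing&\varnothing&(2^2)&2s&(0,\ \delta z,\ 0)\\
5&(2^2)&\varnothing&(1)&r&(\delta x,\ r-|z|,\ \delta\tilde x')\\
6&(2^2)&\varnothing&(1)&2q+r-3&(\delta x,\ r-1+|z|,\ \delta\tilde x')\\
7&(1^2)&\varnothing&(2^2)&s&(\delta x,\ \delta z,\ s-|\tilde x|)\\
8&(1^2)&(1)&(1)&r+s-1&(\delta x,\ r-1+|y|-|z|,\ s+|\tilde y|-|\tilde x|)\\
9&\varnothing&(2)&(1)&2s+q-1&(0,\ q-1+|y|-|z|,\ \delta\tilde y')\\
10&(1^2)&(1^2)&\varnothing&2r+s-2&(\delta x,\ \delta y,\ s+|\tilde y|-|\tilde x|)\\
\bottomrule
\end{array}
\]
It remains to decide when $\Delta_\nu(\lambda)$ and $\Delta_\nu(\lambda')$ are both triangles. By \emph{adding} we mean adding a triangle inequality for $\lambda$ to the same inequality for $\lambda'$. We use that $\delta\xi+\delta\xi'\leq2$ for $\xi\subseteq(2^2)$, and that $0\leq|\xi|\pm\delta\xi\leq2$ for $\xi\subseteq(1^2)$. Put $\mathcal E=\{\varnothing,(2^2)\}$ and $\mathcal O=\{(1),(2,1)\}$.

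\emph{Lines 1--4.} Take $\tilde x=x'$, $\tilde y=y'$ and $z\in\mathcal E$. In lines 1--3 this gives every even total that fits. In line 4 the condition $z\in\mathcal E$ is forced.

\emph{Lines 5 and 6.} The middle entry $j\geq1$ is common to both triples, and adding gives $j\leq2$. If $j=1$, then $|x|+|\tilde x|\in\{1,3,5,7\}$ by parity, and these values are attained with $x\in\mathcal O$ and $\tilde x\in\mathcal E$. If $j=2$, then $x,\tilde x\notin\mathcal E$, so $|x|+|\tilde x|\in\{2,4,6\}$, and these values are attained with $x,\tilde x\in\mathcal O$. This gives the stated ranges.

\emph{Line 7.} Adding gives $2s\leq(|x|+\delta x)+(|\tilde x|+\delta\tilde x)+(\delta z+\delta z')\leq6$. Hence $s\leq3$ and $a\leq5$. If $s=3$, then $x,\tilde x,z$ are non-empty, so $a\geq3$. All the values arise from $x=\tilde x\neq\varnothing$, with $z\in\mathcal E$ if $s=2$ and $z\in\mathcal O$ if $s=3$.

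\emph{Line 8.} Put $\theta=r-s-|z|$. The last two entries differ by $\theta-1+|y|-|\tilde y|+|\tilde x|$, so adding gives $|\theta|\leq1$. Thus $-1\leq r-s\leq2$. The bounds $g\leq2a\leq g+7$ now leave the stated values and two more: $a=s-1$ for $r=s-1$, and $a=s+4$ for $r=s+2$. These force the triples $(0,s-2,s)$ and $(0,s+1,s-1)$, which are not triangles. Conversely, take $y=\tilde y$, and for $\theta=1,0,-1$ take $(|x|,|\tilde x|)$ in $\{(0,0),(1,1)\}$, $\{(1,0),(1,2)\}$, $\{(1,1),(2,2)\}$ respectively. This realises $a-s-|z|\in\{0,1,2\}$ for each $z$ with $|\theta|\leq1$, which covers the stated range.

\emph{Line 9.} The last two entries of each triple must agree. Since $\delta y'\leq|y|$, adding shows that this happens exactly when $q=2$, $|z|=1$ and $|y|=|\tilde y|\leq1$.

\emph{Line 10.} Adding gives $2s+(|y|-\delta y)+(|\tilde y|-\delta\tilde y)\leq(|x|+\delta x)+(|\tilde x|+\delta\tilde x)\leq4$. So $s=2$, $x$ and $\tilde x$ are non-empty, and $|y|,|\tilde y|\leq1$. All three resulting values of $a$ arise with $x=\tilde x$ and $y=\tilde y$.
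\end{proof}

\begin{proposition}\label{twoI12}
In case \textnormal{(B)}, $I_1\neq0$ if and only if $a\leq6$. Moreover, $I_2\neq0$ if and only if $|\nu_j-\nu'_j|\leq2$ for all $j$ and $a\geq a_0$. Here $a_0=2$, unless $\nu$ or $\nu'$ is one of
\[(6^2,3^2),\ (6^2,4^3)\quad(a_0=3),\qquad(7^2,3^3),\ (7^2,4^3),\ (7^2,4^4),\ (8^2,4^4)\quad(a_0=4).\]
\end{proposition}

\begin{proof}
A common constituent of $s_\mu s_\nu$ and $s_{\mu'}s_\nu$ has all $\xi^i\subseteq(2^2)$, so $a\leq6$. For the converse take $\xi^1=\xi^3\subseteq(2^2)$ and $\xi^2\in\{\varnothing,(2^2)\}$.

For $I_2$, the inequalities \eqref{columns} are necessary for both $\nu$ and $\nu'$; assume that they hold. Adding $(1,1)$ to $\lambda$ preserves $\Delta_\nu(\lambda)$ and $\Delta_{\nu'}(\lambda)$, so it suffices to find the least $a$ with $I_2\neq0$. For $a=2$ we have $I_2=I_3$.

Conjugation negates $u$ and $w$, and $w<0$ forces $p=2$ and so $u\leq0$. We may therefore assume $u,w\geq0$. If $w>0$, then $\nu'_W\leq\nu_W+2$ gives $s=2$. If $u>0$, then $\nu'_p\leq\nu_p+2$ gives $r\leq w+2$. Under these restrictions Proposition~\ref{twoI3} allows $a=2$, except when $(u,w,r)$ is $(1,2,3)$, $(2,1,2)$, $(1,2,4)$, $(2,2,3)$, $(2,1,3)$ or $(2,2,4)$. These are the six listed partitions, in order, and they have $g=5,4,6,6,6,8$.

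For these partitions and $a<a_0$, either $2a<g$, or $\lambda=\nu\cup\nu'$ and one of the two triples is a permutation of $(0,0,2)$. For $a=a_0$ the following partitions label common constituents, in the same order:
\[(7,6,4,3,2^2),\ (8,6,5^2,4,2),\ (8,7,5,4,3,2^2),\ (8,7,5^2,4,3,2),\ (8,7,6^2,4^2,2,1),\ (8^2,6^2,4^2,2^2).\qedhere\]
\end{proof}

\section{Rectangular and near rectangular partitions}\label{near}

Throughout this section $\mu$ and $\nu$ are as in (C).

\subsection{Conjugating the rectangle}

We have $I_1(\mu,\nu)=I_1(\mu',\nu)$, and this number is non-zero when $a=b$. So we may assume $a>b$.

\begin{proposition}\label{nearI1}
Let $e=a-b>0$ and write $a=ke+r$ with $1\leq r\leq e$. Put $\theta=1$ if $d=b$, and $\theta=0$ otherwise. Then $I_1\neq0$ if and only if
\begin{equation}\label{star}
b\leq d,\qquad\text{and}\qquad r=e\ \text{ or }\ \max(r,e-r+\theta)\leq k,
\end{equation}
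and in addition
\begin{enumerate}
\item in type I: $b\leq c$, and $re\leq c$ if $r<e$, and $r(e-r)\leq t\leq c-r(e-r+\theta)$;
\item in type II: either $b\leq c$ and $t\geq r(e-r)$, or $e=1$, $c<b\leq2c+1$ and $t\geq b-c$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{mackey}, we ask whether $s_{\nu/\pi}$ and $s_{\nu/\tau}$ have a common constituent for some $\gamma\subseteq(b^b)$, where $\pi=(b^e)\sqcup\gamma$ and $\tau=\gamma+(e^b)$. Put $\epsilon_j=\tau'_j-\pi'_j$. By Lemma~\ref{nearLR} it is necessary that $\ell(\pi),\ell(\tau)\leq d$ and that $|\epsilon_j|\leq1$ for all $j$. Call such a $\gamma$ \emph{good}.

Put $G_j=\tau'_j$ for $j\leq a$ and $G_j=-e$ for $j>a$. Choosing $\gamma$ amounts to choosing integers $b=G_1=\dots=G_e\geq\dots\geq G_a\geq0$, and then $\epsilon_j=G_j-G_{j+e}-e$ for $j\leq a$. Split $[1,a]$ into residue classes modulo $e$. There are $r$ \emph{long} classes, with $k+1$ terms, on each of which the $\epsilon_j$ sum to $r-e$. There are $e-r$ \emph{short} classes, with $k$ terms, on each of which they sum to $r$. The last $\epsilon_j$ of a class equals $G_j\geq0$. If $\gamma$ is good and $\theta=1$, then the first $\epsilon_j$ of a class is also non-negative. Hence a good $\gamma$ can exist only under \eqref{star}. It has $\epsilon_j=1$ for at least $r(e-r)$ indices $j$, and at least $(r-1)(e-r)$ of these exceed $e$.

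Conversely, assume \eqref{star}. Put $\epsilon_j=1$ on the first $r$ terms of each short class, $\epsilon_j=-1$ on terms number $1+\theta,\dots,e-r+\theta$ of each long class, and $\epsilon_j=0$ elsewhere. On term number $i+1$ the value of $G$ is then $b-ie+p_i$ for long classes and $b-ie-q_i$ for short classes, where $0\leq p_i\leq e-r$ and $0\leq q_i\leq r$. So $G$ is weakly decreasing and $G_a=0$. This defines a good partition $\gamma^*$.

In type I we need $\kappa\subseteq(c^d)$ such that $\kappa/\pi$ and $\kappa/\tau$ are horizontal strips of size $t$. So $\gamma$ must be good, with $\pi_1=b\leq c$ and $\tau_1\leq c$, and the condition on $\kappa$ is $\max(\pi'_j,\tau'_j)\leq\kappa'_j\leq\min(\pi'_j+1,\tau'_j+1,d)$ for $j\leq c$. The possible values of $t$ are therefore given by
\[|\{j:\epsilon_j=1\}|\leq t\leq c-|\{j:\epsilon_j=1\text{ or }\tau'_j=d\}|.\]
Since $e+(r-1)(e-r)=r(e-r+1)$, this range lies in the range stated in (i), and the two agree for $\gamma^*$. It remains to consider the condition $\tau_1\leq c$. If $r=k<e$, every good $\gamma$ has $\epsilon_{ke}=1$, so $\tau_1\geq re$, with equality for $\gamma^*$. In all other cases $\gamma^*$ has $\tau_1\leq b$, and $r<e$ implies $re\leq(k-1)e<b$. This proves (i).

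In type II we need $\kappa\in\Z^d$ with $\kappa_1\leq c$ which interlaces both $\pi$ and $\tau$. The largest candidate is $\pi\cap\tau\cap(c^d)$, and $\kappa_d$ may be lowered at will. So the conditions are that $\gamma$ is good, that $\pi'_j,\tau'_j\leq1$ for $j>c$, and that $t\geq|\pi|-|\pi\cap\tau\cap(c^d)|$. If $b\leq c$, the second condition follows from the first, and the bound on $t$ is $|\{j:\epsilon_j=1\}|$. Its minimum $r(e-r)$ is attained by $\gamma^*$.

Let $c<b$. Then $e\leq\pi'_{c+1}\leq1$, so $e=1$, and $t\geq\pi_1-c=b-c$. The sequence $G$ falls from $G_1=b$ to $G_{c+1}\leq1$ in steps of at most $2$, so $b\leq2c+1$. Conversely, under these conditions $G_j=\max(b+2-2j,\,c+2-j,\,0)$ meets all the requirements and gives the bound $b-c$.
\end{proof}

\subsection{Families of paths}

For partitions $\alpha$ and $\beta$ of the same size, let $T(\alpha,\beta)$ be the set of all $t$ for which there is a partition $\rho$ such that $\alpha/\rho$ is a horizontal strip and $\beta/\rho$ is a vertical strip, both of size $t$. Let $f$ and $g$ be the profiles of $\alpha$ and $\beta$, and choose $B$ with $\alpha,\beta\subseteq(B^B)$. Put
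\[ t^-=\frac14\sum_{x}|f(x)-g(x)|,\qquad t^+=B-\frac14\sum_{|x|\leq B}|f(x-1)-g(x+1)|.\]
The second number does not depend on $B$. Call $(\alpha,\beta)$ \emph{compatible} if $|f(x)-g(x+1)|=1$ for all $x$.

\begin{lemma}\label{pair}
The set $T(\alpha,\beta)$ is non-empty if and only if $(\alpha,\beta)$ is compatible. In that case it consists of the integers from $t^-$ to $t^+$.
\end{lemma}

\begin{proof}
The partition $\rho$ must lie in $\alpha\cap\beta$. It must also contain the partitions obtained by deleting the first row of $\alpha$ and the first column of $\beta$. In terms of profiles,
\[\max(f(x-1),g(x+1))-1\leq f_\rho(x)\leq\min(f(x),g(x)).\]
These bounds are consistent exactly when the pair is compatible, and then every intermediate size occurs. The extreme values of $t=\frac12\sum_x(f(x)-f_\rho(x))$ are $t^-$ and $t^+$. For the latter, note that $f(x-1)$ and $g(x+1)$ both have sum $1+\sum_{|x|\leq B}f(x)$ over $|x|\leq B$.
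\end{proof}

\begin{definition}
Suppose that $f(x_0+i)=g(y_0+i)$ for $0\leq i\leq L$. The pairs obtained by replacing this common segment, in both profiles, by any one path with the same ends form a \emph{family} $\mathcal F$. We write $T(\mathcal F)$ for the union of the sets $T(\alpha,\beta)$ over its members.
\end{definition}

Put $N=x_0-y_0+1$, which is odd, and $M=|N|$. For a member of $\mathcal F$ let $u(i)=f(x_0+i)$ and $v(i)=g(y_0+i)$ if $N>0$; if $N<0$, exchange these two definitions. Let $\phi$ be the function which equals $u$ for $i\leq L$ and $v$ for $i\geq0$. Only the values at $0<i<L$ depend on the member. Compatibility now reads $|u(i)-v(i+M)|=1$ for all $i$. Define
\[\|x\|=\min\{|p|+|q|: p,q\in\Z,\ x=p+qM\}.\]
The minimum is attained when $|p|<M/2$.

We call $\mathcal F$ \emph{reduced} if $L=0$, or if $\phi(0)=\phi(1-M)$ and $\phi(L)=\phi(L+M-1)$. Suppose that $L>0$ and $\phi(0)\neq\phi(1-M)$. In every compatible member $\phi(1)$ differs by one from both of these values, so it is their mean. We may then fix $\phi(1)$ and shorten the segment without losing a compatible member. The same applies to $\phi(L-1)$. In this way a family with $T(\mathcal F)\neq\varnothing$ shortens to a reduced family with the same set $T$.

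For even $P>0$, let $U_P$ and $U_P^*$ be the $P$-periodic functions which agree with $\phi$ on $[1-P,0]$ and on $[L,L+P-1]$ respectively. Put $\Sigma_P=0$ if $L=0$ or $P=0$, and otherwise
\[\Sigma_P=\frac14\sum_{i=1}^{L+P-1}|\phi(i)-\phi(i-P)|-\frac14\sum_{i=1}^{P}|U_P(i)-U^*_P(i)|.\]

\begin{lemma}\label{family}
Let $\mathcal F$ be a family and let $J=[-M,0]\cup[L,L+M]$.
\begin{enumerate}
\item $T(\mathcal F)\neq\varnothing$ if and only if $|u(i)-v(i+M)|=1$ for all $i\notin[-M,L]$ and $|\phi(i)-\phi(j)|\leq\|i-j\|$ for all $i,j\in J$.
\item If $T(\mathcal F)\neq\varnothing$ and $\mathcal F$ is reduced, then $T(\mathcal F)$ consists of the integers $t$ with
\[ t^--\Sigma_{|N-1|}\leq t\leq t^++\Sigma_{|N+1|}.\]
The two bounds may be evaluated at any member of $\mathcal F$, compatible or not.
\end{enumerate}
\end{lemma}

\begin{proof}
Join two integers by an edge if they differ by $1$ or by $M$. A \emph{height function} on an interval is a function which changes by $\pm1$ along every edge. A member is compatible exactly when the first condition of (i) holds and $\phi$ is a height function on $[-M,L+M]$.

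(i) Within an interval of length at least $M$, the graph distance between $i<j$ is $\|j-i\|$. Indeed, write $j-i=p+qM$ with $|p|<M/2$. If $p\geq0$ or $q\geq2$, a shortest path fits inside $[i,j]$. Otherwise choose $[k,k+M]\supseteq[i,j]$ within the interval, and go from $i$ to $k$, then to $k+M$, then to $j$. So the inequalities are necessary. Conversely, if they hold, then
\[\phi^+(i)=\min_{j\in J}\bigl(\phi(j)+\|i-j\|\bigr)\]
agrees with $\phi$ on $J$ and changes by at most one along each edge. Since $\|x\|\equiv x\pmod2$, it is a height function. It is the largest one with the given values on $J$.

(ii) We first show that $T(\mathcal F)$ is an interval. Let $\phi\neq\phi^+$ come from a compatible member. Among the $i$ with $\phi(i)<\phi^+(i)$ choose one with $\phi(i)$ least. A neighbour $j$ with $\phi(j)=\phi(i)-1$ would satisfy $\phi(j)<\phi^+(j)$, so there is none. Hence raising $\phi(i)$ by $2$ gives another compatible member. This move adds one box to each of $\alpha$ and $\beta$, so it changes $t^-=|\alpha\setminus\beta|$ by at most one. Thus the values of $t^-$ on compatible members form an interval. By Lemma~\ref{pair}, $T(\mathcal F)$ runs from the least such $t^-$ to the greatest such $t^+$.

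It remains to find these extremes, and we may assume $L>0$. The sums defining $t^-$ and $t^+$ have terms $|v(i)-u(i-P)|$, with $P=|N-1|$ and $P=|N+1|$ respectively. If $P=0$, the sum is constant on $\mathcal F$. Otherwise $P=M\pm1$, and the sum differs by a constant from
\[\operatorname{Var}(\phi)=\sum_{i=1}^{L+P-1}|\phi(i)-\phi(i-P)|.\]
The triangle inequality on each residue class modulo $P$ gives $\operatorname{Var}(\phi)\geq\sum_{i=1}^P|U_P(i)-U^*_P(i)|$. We must find a compatible member for which equality holds.

Start with any compatible member. Since $\mathcal F$ is reduced, $U_P$ agrees with $\phi$ on $[-P,0]$, which contains $[1-M,0]$, with one possible exception: the point $-P$ when $P=M+1$. In that case $|\phi(0)-\phi(-M)|=1$ by compatibility. So in both cases $U_P$ has steps $\pm1$, and as $M=P\pm1$ it is a height function on $\Z$. The same holds for $U_P^*$. Let $\hat\phi$ equal $U_P$ for $i\leq0$, $\phi$ on $[1-M,L+M-1]$, and $U_P^*$ for $i\geq L$. Every edge lies in one of these three ranges, so $\hat\phi$ is a height function on $\Z$. Define
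\[\psi(i)=\operatorname{median}\Bigl\{\min_{k\geq0}\hat\phi(i+kP),\ U_P(i),\ \max_{k\geq0}\hat\phi(i+kP)\Bigr\}.\]
Minima and maxima of height functions of the same parity are height functions, so $\psi$ is one. It equals $U_P$ for $i\leq0$ and $U_P^*$ for $i\geq L$. Hence its restriction to $[0,L]$ defines a compatible member.

Along a residue class modulo $P$, the value $\psi(i)$ is the point nearest to the constant $U_P(i)$ in a shrinking sequence of intervals. So $\psi$ is monotone along each class, and the triangle inequality is an equality.
\end{proof}

\subsection{Conjugating the near rectangle}

Let $m=\min(a,b)$. Let $w$ run through the words with $a$ letters $H$ and $b$ letters $V$ in the case of $I_2$, and through the words with $m$ letters of each kind in the case of $I_3$. Define two elements of the free group on $H$ and $V$ as follows.
\[
\begin{array}{llll}
\toprule
&\text{type}&\alpha&\beta\\
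\midrule
I_2&\text{I}&H^{c-a}\,w\,V^{d-b}&H^{d-a}\,w\,V^{c-b}\\
I_2&\text{II}&H^{d-c}V^{d-b}\,w&w\,H^{d-a}V^{d-c}\\
I_3&\text{I}&H^{c-b}V^{a-m}\,w\,H^{b-m}V^{d-a}&H^{d-a}V^{b-m}\,w\,H^{a-m}V^{c-b}\\
I_3&\text{II}&H^{d-c}V^{d-a}H^{b-m}\,w\,V^{a-m}&H^{a-m}\,w\,V^{b-m}H^{d-a}V^{d-c}\\
\bottomrule
\end{array}
\]
Call $w$ \emph{admissible} if no negative exponent survives cancellation in $\alpha$ or $\beta$. We then regard $\alpha$ and $\beta$ as partitions.

\begin{proposition}\label{nearI23}
Let $j\in\{2,3\}$. If no word is admissible, then $I_j=0$. Otherwise the pairs $(\alpha,\beta)$ given by the admissible words form a family $\mathcal F$, which does not depend on $t$. We have $I_j\neq0$ if and only if $\mathcal F$ satisfies Lemma~\ref{family}\textnormal{(i)} and $t$ lies in the interval given by Lemma~\ref{family}\textnormal{(ii)} for the reduced family.
\end{proposition}

\begin{proof}
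Apply Lemma~\ref{mackey} with $\tilde\nu=\nu'$, and with $\tilde\mu=\mu$ for $j=2$ and $\tilde\mu=\mu'$ for $j=3$. We need $\sigma$ and $\rho$ such that $s_\rho$ occurs in $s_{\nu/\pi}$ and $s_{\rho'}$ occurs in $s_{\nu/\tau'}$.

In type I, Lemma~\ref{nearLR}(i) requires $\pi\subseteq(c^d)$ and $\tau\subseteq(d^c)$. Such a $\rho$ then exists exactly when $t\in T(\alpha,\beta)$, where $\alpha$ and $\beta$ are the complements of $\pi$ and $\tau$ in these rectangles. If $w$ is the word of $\sigma$ in $\mu\cap\tilde\mu$, these complements have the words in the table, and the two containments say that $w$ is admissible.

In type II we need $\ell(\pi),\ell(\tau')\leq d$ and $\rho\subseteq(d^d)$. Define $\alpha$ and $\beta'$ by adding $d-c$ to each of the $d$ entries of $\pi$ and of $\tau'$. Adding $d-c$ to the entries of $\kappa$ in Lemma~\ref{nearLR} gives the complement $\tilde\rho$ of $\rho$ in $(d^d)$. So the condition is that $\alpha$ and $\beta$ are partitions, $\alpha/\tilde\rho$ is a horizontal strip and $\beta/\tilde\rho$ is a vertical strip, both of size $t$. If $w$ is the reversed word of $\sigma$, this again says that $w$ is admissible and $t\in T(\alpha,\beta)$.

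When the negative exponents can be cancelled at all, cancelling them prescribes a prefix and a suffix of $w$. If these overlap, there is a single pair, which is a family with $L=0$ and $x_0=y_0$ large. Otherwise the remaining middle part of $w$ is an arbitrary word with a given number of each letter, and it survives in both $\alpha$ and $\beta$. In each line of the table, the total exponent of $H$ before $w$ plus that of $V$ after $w$ is the same for $\alpha$ and $\beta$. So the two copies of the middle part lie at the same height, and the pairs form a family. We have shown that $I_j\neq0$ if and only if $t\in T(\mathcal F)$, and Lemma~\ref{family} applies.
\end{proof}

\subsection{Two closed forms}

\begin{proof}[Proof of Proposition~\ref{rectangles}]
We use the line of the table for $I_3$ and type I. As $t=0$, we need $\alpha=\beta$ as partitions. Put $z=a-b$, $v=c-d$, $y=c-b$ and $k=a-d$, so that $D=z+v=y+k$. Then $\alpha=H^yV^zwV^{-k}$ and $\beta=H^{-k}wH^zV^y$, and the required equality is $V^v\alpha=\beta H^v$. Admissibility forces $y\geq0$.

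If $v>0$, then $\beta$ begins with $V$, so $k\geq0$. If $v<0$, then $\alpha$ begins with $V$, so $y=0$. In that case we may assume $k\geq0$, using the symmetry $(a,b,c,d)\mapsto(d,c,b,a)$ of the problem. Thus $w=H^kw_0V^k$, where $w_0$ has $b-k$ letters of each kind, and the equality becomes
\[Xw_0=w_0Y,\qquad X=V^vH^yV^zH^k,\quad Y=V^kH^zV^yH^v.\]
Here $X$ and $Y$ reduce to words with $D$ letters of each kind. If $D=0$, every $w_0$ is a solution. Otherwise the solutions are the words $w_0=X^iP$ with $X=PQ$, $Y=QP$ and $Q$ non-empty, and $P$ must contain equally many letters of each kind. There are three cases.

If $y=0$, that is $b=c$, then $X=Y=V^DH^D$ and $P$ is empty. The condition is $D\mid b$.

If $k=0<y$, so that $a=d$, then $P=V^vH^v$. The condition is that $D$ divides $b-v=a-D$.

If $y,k>0$, then $Y$ starts with $V$ and ends with $H$, so $P$ is empty or $V^vH^y$. The first option needs $v=k$, that is $a=c$, and the condition is that $D$ divides $b-k=a-D$. The second needs $v=y$, that is $b=d$, and the condition is that $D$ divides $b-k-v=b-D$.

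Conversely, for $v>0$ each of the four equalities of side lengths gives $y,k\geq0$. In every case the divisibility condition makes the exponent $i$ a non-negative integer, so a solution exists.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{semigroup}]
The first line of the table gives $\alpha=H^ew_0$ and $\beta=w_0V^e$, where $w_0$ has $d$ letters of each kind. So $L=2d$ and $N=M=2e+1$, and $\phi$ has the word $V^{e+1}H^ew_0V^eH^{e+1}$ on $[-M,L+M]$. The family is reduced, and the first condition of Lemma~\ref{family}(i) holds.

For the second condition it suffices to compare the peaks at one end with the valley at the other. By symmetry we take $i\in\{-M,0\}$ and $j=2d+e=2c-e$. Both inequalities amount to $\|2c-e\|\geq e$. Write $2c-e=p+qM$ with $|p|\leq e$. Then $q+|p|\geq e$ if and only if $|2c-kM|\leq k$ for $k=q$ or $k=q+1$, and these give the multiples of $M$ on either side of $2c$. This holds if and only if $ke\leq c\leq k(e+1)$ for some $k$, which is the stated condition on $c$.

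Take $B=c$. The sums in $t^-$ and $t^+$ are then exactly $\operatorname{Var}(\phi)$ for $P=2e$ and $P=2e+2$. For both values of $P$, the functions $U_P$ and $U_P^*$ are zigzags with period $V^{P/2}H^{P/2}$ and with the same height. Their peaks are displaced by $2d$ and $2d-2$ respectively, that is, by $2c$ modulo $P$. Over one period they therefore differ by $4r(e-r)$ and $4\bar r(e+1-\bar r)$. Lemma~\ref{family}(ii) completes the proof.
\end{proof}

\section{Subgroups of degree at least $18$}\label{subgroups}

In this section $n\geq18$, and families (i)--(xii) are those of Theorem~\ref{groups}.

\subsection{Two orbits of size at least two}

\begin{lemma}\label{onelarge}
Let $k,l\geq2$ with $k+l=n$. If $K\times L\leq S_k\times S_l$ is multiplicity-free, then $K\geq A_k$ or $L\geq A_l$.
\end{lemma}

\begin{proof}
We may assume that $k\geq9$ and that $K$ does not contain $A_k$. Let $\kappa\boxtimes\rho$ be irreducible and induced-multiplicity-free. Then so is $\kappa\boxtimes\chi^\nu$ for each constituent $\chi^\nu$ of $\rho\ind^{S_l}$. As $k\geq9$, Theorem~\ref{SkL}(i)--(iii) shows that $\nu$ is linear. So the multiplicity-free character $\rho\ind^{S_l}$ has degree at most $2$, and $|S_l:L|\leq2$.
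\end{proof}

\begin{proposition}\label{intransitive}
A subgroup $G\leq S_n$ with two orbits, both of size at least two, is multiplicity-free if and only if it belongs to one of the families \textnormal{(ii)--(iv)}, \textnormal{(viii)} and \textnormal{(ix)}.
\end{proposition}

\begin{proof}
A partition with a row and a column of length $k$ has at least $2k-1$ boxes. Hence, for Schur positive $x$ and $y$ of degree $l$,
\begin{equation}\label{apart}
s_{(1^k)}x\ \text{ and }\ s_{(k)}y\ \text{ have no common constituent if }k\geq l+2.
\end{equation}
Let $K\leq S_k$ and $L\leq S_l$ be the projections of $G$. Suppose first that both contain the alternating group. By Theorem~\ref{known}(ii), only the groups of family (ii) can occur. Let $k\geq l$. If $l=2$, these groups are multiplicity-free by \eqref{index2} and \eqref{apart}. If $l\neq2$, there is a self-conjugate $\nu\vdash l$ with at most four addable boxes. Then $(s_{(k)}+s_{(1^k)})s_\nu$ is multiplicity-free by Proposition~\ref{row}(i). So $A_k\times A_l$ and its overgroups are multiplicity-free.

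Now suppose that $L$ does not contain $A_l$ and that $G$ is multiplicity-free. Then $L$ is listed in Theorem~\ref{SkL}, and $K\geq A_k$ by Lemma~\ref{onelarge}. We claim that $|S_k\times L:G|\leq2$. If $l\geq10$, every induced-multiplicity-free character of $S_k\times L$ has degree at most $2$, which gives the claim. Here we use Theorem~\ref{SkL}(i) and (ii), and the fact that $s_\lambda(s_{(2)}\circ s_\mu+s_{(1^2)}\circ s_\mu)=s_\lambda s_\mu^2$ is not multiplicity-free. If $l\leq9$, then $k\geq9$ and $|L|<|A_k|$. So $G\cap S_k$ is a non-trivial normal subgroup of $K$, and it contains $A_k$.

It remains to examine $G=\ker(\sgn\boxtimes\,\eta)$, where $\eta$ is a real linear character of $L$. By \eqref{index2} we need two characters $\chi^\lambda\boxtimes\rho$ and $\chi^{\lambda'}\boxtimes(\rho\times\eta)$ which are both induced-multiplicity-free. By Theorem~\ref{SkL}, this restricts $\eta$ as follows. For $S_m\wr S_2$ with $m\geq3$, and for $S_2\wr S_3$ and $S_2\wr S_4$, it is $\sgn$ or $\varepsilon\times\sgn$. For $S_2\wr S_h$ with $h\geq5$ it is $\sgn$. For the other groups $L$ there is no restriction. For each permitted $\eta$ there are two such characters with $\lambda=(1^k)$.

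If $l\leq8$, then \eqref{apart} shows that all these groups $G$ are multiplicity-free, and the numerical conditions in (iii) and (iv) hold automatically. If $l\geq10$, Lemma~\ref{sums} gives exactly the conditions in (iii) and (iv).

Finally, let $L=\mathrm{P\Gamma L}_2(\F_8)$, so that $k\geq9$ and $\eta$ is trivial. Take a non-real linear character $\rho$, corresponding to $x$. A common constituent of $s_{(1^k)}x$ and $s_{(k)}x$ has at least nine rows, so $x$ would contain $s_{(1^9)}$ or $s_{(2,1^7)}$. But $L$ is $2$-transitive, so $\chi^{(1^9)}$ and $\chi^{(2,1^7)}$ restrict to real irreducible characters of $L$, and neither contains $\rho$. Hence $A_k\times L$ is multiplicity-free.
\end{proof}

\subsection{Imprimitive subgroups}

\begin{lemma}\label{wreath}
Let $n=mh$ with $m\geq2$ and $h\geq3$. If $S_m\wr S_h$ is multiplicity-free, then $m=2$ or $h=3$. Its irreducible induced-multiplicity-free characters correspond to the following functions and their images under $\omega$:
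\begin{enumerate}
\item for $m=2$: $E_h$ and $F_h$ (characters of degree $1$), and $s_{(1^2)}E_{h-1}$ (degree $h$);
\item for $h=3$: $s_{(1^m)}(s_\nu\circ s_{(m)})$ with $\nu\vdash2$ (degree $3$), and if $m=6$ also $s_{(1^3)}\circ s_{(6)}$ (degree $1$).
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{bbp} gives the elementary characters. By Theorem~\ref{stem}, any other such character is induced from $S_m\wr S_{h_1}\times S_m\wr S_{h_2}$. Lemma~\ref{onelarge} lets us take $h_1=1$, and Theorem~\ref{SkL} applies with $k=m$.
\end{proof}

The coincidences between $E_h$, $\omega E_h$ and $F_h$ in the next proof were studied in \cite{GM,Wil}, and the partitions involved also appear in \cite[\S5.4]{Tur}. We include the short argument.

\begin{proposition}\label{S2wr}
Let $h\geq9$ and let $G\leq S_2\wr S_h$ be transitive. Then $G$ is multiplicity-free if and only if it belongs to \textnormal{(vi)} or \textnormal{(xi)}. If $G\neq S_2\wr S_h$, then $S_1\times G$ is not multiplicity-free.
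\end{proposition}

\begin{proof}
By Lemma~\ref{wreath}, a multiplicity-free $G$ has index at most $2h+4$, so Theorem~\ref{known}(iv) applies. The group $(S_2\wr S_h)\cap A_{2h}$ is multiplicity-free, because $F_h$ and $\omega F_h$ are separated by the sign of $\lambda_1-\lambda'_1$. By \eqref{index2} and Lemma~\ref{wreath}, $S_2\wr A_h$ is multiplicity-free if and only if $E_h+F_h$ is, and $T_{2,h}$ is multiplicity-free if and only if $\omega E_h+F_h$ is.

Let $\lambda=ss[\alpha]$ and $d=\ell(\alpha)$. All rows of $\lambda$ are even if and only if the first $d$ rows are even and $\lambda'_{2j-1}=\lambda'_{2j}$ whenever $2j-1\leq d$. This says that $\alpha=(\beta_1,\beta_1-1,\beta_2,\beta_2-1,\dots)$ with distinct odd $\beta_j$. In the same way, all columns are even exactly when $\alpha$ has this form with distinct even $\beta_j$. So $E_h+F_h$ fails to be multiplicity-free exactly when $h$ is a sum of distinct positive integers congruent to $1$ modulo $4$. For $\omega E_h+F_h$ the same holds with $3$ in place of $1$.

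Sums of $j\geq1$ such integers take the values $2j^2-j+4i$, respectively $2j^2+j+4i$, with $i\geq0$. The integers $h\geq9$ which are missed are those in (xi). If $T_{2,h}\cap A_{2h}$ were multiplicity-free, then $h$ would lie in both lists and so be even. The induced character would contain $E_h+\omega E_h$, in which $s_{(h,h)}$ occurs twice.

We now add a fixed point. The function $s_{(1)}(E_h+\omega E_h)$ is not multiplicity-free by Lemma~\ref{sums}(ii), and $s_{(1)}(F_h+\omega F_h)$ contains $s_{(h+1,1^h)}$ twice. The characters of degree $h$ give products of three factors. This excludes $(S_2\wr S_h)\cap A_{2h}$.

For each $h$ in the first list of (xi), $h-2$ is a sum of the first kind. For each $h$ in the second list, $h-1$ or $h-2$ is a sum of the second kind. Increasing $\alpha_1$ by $1$ or $2$ gives a constituent of $F_h$ with exactly two odd rows, respectively columns. Add a box to the first of them. The resulting partition has a single odd row, respectively column, so it also occurs in $s_{(1)}E_h$, respectively $s_{(1)}\,\omega E_h$. This excludes the groups in (xi).
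\end{proof}

\begin{proposition}\label{wrS3}
For $m\geq6$, a transitive subgroup $G\leq S_m\wr S_3$ is multiplicity-free if and only if it belongs to \textnormal{(vii)} or \textnormal{(xii)}.
\end{proposition}

\begin{proof}
The groups in (vii) are multiplicity-free by Lemma~\ref{sums}(i) with $k=m$. The character $\varepsilon$ of $A_6\wr S_3$ corresponds to
\[s_{(1^3)}\circ(s_{(6)}+s_{(1^6)})=s_{(1^3)}\circ s_{(6)}+s_{(1^6)}(s_{(1^2)}\circ s_{(6)})+s_{(6)}(s_{(1^2)}\circ s_{(1^6)})+s_{(1^3)}\circ s_{(1^6)}.\]
The outer terms are multiplicity-free by Theorem~\ref{bbp}. Their constituents have at most three rows, respectively columns. The sum of the middle terms is multiplicity-free by Lemma~\ref{sums}(i), and its constituents have at least six rows and six columns. So both groups in (xii) are multiplicity-free.

Conversely, let $\psi$ be an irreducible induced-multiplicity-free character of $G$, and put $\Psi=\psi\ind^{S_m\wr S_3}$. All the characters in Lemma~\ref{wreath}(ii) are trivial on $A_m^3$, so $A_m^3\leq\ker\Psi\leq G$. The group $S_m\wr A_3$ is not multiplicity-free, by \eqref{index2}, because neither $s_\lambda s_\mu^2$ nor $s_{(3)}\circ s_{(6)}$ is. Hence $\bar G=G/A_m^3\leq S_2\wr S_3$ maps onto $S_3$.

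The group $\bar G$ meets the base group $\F_2^3$ in a submodule. If this has order $8$ or $4$, then $G$ belongs to (vii). Otherwise it is central, and $\bar G$ lies in the normaliser $C_2\times S_3$ of a Sylow $3$-subgroup. Then $\bar G$ is this normaliser, or the standard $S_3$, or the other complement to $C_2$ in it.

In these three cases $\psi(1)\leq2$ and the index is $4$ or $8$. So $3\nmid\Psi(1)$, which means that $m=6$ and that $\Psi$ has a linear constituent $\theta$. The first two cases give (xii). In the third, $G\leq T_{6,3}$, so $\Psi$ also contains $\theta\times\varepsilon\times\sgn$. This character does not appear in Lemma~\ref{wreath}, a contradiction.
\end{proof}

\begin{proposition}\label{wrS2}
For $m\geq9$, a transitive subgroup of $S_m\wr S_2$ is multiplicity-free if and only if it belongs to \textnormal{(v)}.
\end{proposition}

\begin{proof}
The trivial character of $A_m\wr S_2$ corresponds to $s_{(2)}\circ s_{(m)}+s_{(m)}s_{(1^m)}+s_{(2)}\circ s_{(1^m)}$, which is multiplicity-free. The other three groups in (v) are multiplicity-free even with a fixed point added, by Theorem~\ref{known}(v).

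By Theorem~\ref{known}(iii), it remains to exclude $M\wr S_2$ for transitive $M$ not containing $A_m$. Suppose that this group is multiplicity-free. If $M$ is imprimitive, then $M\wr S_2$ preserves a system of at least four blocks and permutes them imprimitively. This contradicts Lemma~\ref{wreath} and Proposition~\ref{S2wr}.

So $M$ is primitive. Each irreducible character of $M\wr S_2$ corresponds to $s_\nu\circ x$ or to $xy$, where $x$ and $y$ correspond to irreducible characters of $M$. Either function has a repeated constituent if $x$ does. Hence $M$ is multiplicity-free, and $m\leq12$. The recurrence $a_n=a_{n-1}+(n-1)a_{n-2}$ shows that $(2m)!/a_{2m}$ exceeds $6\cdot10^6$, $10^8$, $10^9$ and $3\cdot10^{10}$ for $m=9,10,11,12$ respectively. In each case this is more than $2|M|^2$, contradicting Theorem~\ref{known}(i).
\end{proof}

\section{Proofs of the main theorems}\label{final}

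\begin{proof}[Proof of Theorem~\ref{groups}]
A multiplicity-free subgroup has at most two orbits. The primitive ones are $S_n$ and $A_n$, by Theorem~\ref{known}(i). The transitive imprimitive ones are given by Lemma~\ref{wreath} and Propositions~\ref{S2wr}, \ref{wrS3} and~\ref{wrS2}. Proposition~\ref{intransitive} deals with two orbits of size at least two.

This leaves $S_1\times L$ with $L$ transitive of degree $n-1$. If $L\geq A_{n-1}$, the group belongs to (ii) and is multiplicity-free by \eqref{apart}. Otherwise, suppose that it is multiplicity-free. By Theorem~\ref{known}(v), $n-1=2m$ with $m\geq9$, and $L$ is a multiplicity-free subgroup of $S_{2m}$ lying in $S_m\wr S_2$ or $S_2\wr S_m$. By Propositions~\ref{S2wr} and~\ref{wrS2}, $L$ is $S_2\wr S_m$ or belongs to (v). Theorem~\ref{known}(v) now gives exactly (x) and the cases $k=1$ of (iii) and (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chars}]
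By \eqref{index2}, the character in question corresponds to the sum of the products $s_\alpha s_\beta$, where $(\alpha,\beta)$ runs through the set $\{\mu,\mu'\}\times\{\nu\}$ in (i), the set $\{(\mu,\nu),(\mu',\nu')\}$ in (ii), and the set $\{\mu,\mu'\}\times\{\nu,\nu'\}$ in (iii). By Theorem~\ref{stem}, all these products are multiplicity-free if $s_\mu s_\nu$ is. The sum is then multiplicity-free exactly when its terms are pairwise orthogonal. After applying $\omega$ where necessary, this gives the stated conditions. The propositions of \S\S\ref{thin} and~\ref{near} treat $I_1$, $I_2$ and $I_3$ in each of the cases (A), (B) and (C).
\end{proof}

Theorem~\ref{chars} also settles the characters left open in family (v), by the reduction of \cite[\S7.2]{Tur}. A non-elementary irreducible character of $A_m\wr S_2$ is induced from an irreducible character of $A_m\times A_m$, so part (iii) applies. For $(S_m\wr S_2)\cap A_{2m}$ and $T_{m,2}$, such a character lies under $(\chi^\mu\boxtimes\chi^\nu)\ind^{S_m\wr S_2}$ with $\mu\neq\nu$. By \eqref{index2} it corresponds to $s_\mu s_\nu$ if $\{\mu,\nu\}=\{\mu',\nu'\}$, and then Theorem~\ref{stem} applies. Otherwise it corresponds to $s_\mu s_\nu+s_{\mu'}s_{\nu'}$, and part (ii) applies. Together with the lists in \cite{Tur}, amended as below, this completes the classification of the pairs $(G,\rho)$ for $n\geq73$.

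\begin{remark}
The near rectangular partitions of \cite[Definition~2.2]{Tur} form a smaller class than Stembridge's, since type II and its conjugates are omitted. The statement of Stembridge's theorem there should be read with his definition. This changes no group in Theorem~\ref{SkL}, but it adds characters for $L=\mathrm{AGL}_1(\F_5)$. The non-real linear characters of this group correspond to $s_{(3,1^2)}$, and $s_\lambda s_{(3,1^2)}$ is multiplicity-free for every rectangle $\lambda$. By Proposition~\ref{nearI1}(ii), $I_1(\lambda,(3,1^2))=0$ for every non-square rectangle with more than $12$ boxes. So for these characters every rectangle $\lambda$ should be allowed in \cite[Proposition~3.5(iv) and Theorem~4.2(iii)]{Tur}, and every non-square rectangle in \cite[Proposition~5.17(i)]{Tur}.
\end{remark}

\begin{remark}
Theorem~\ref{groups} fails for $n=17$. The permutation character of $M_{12}\leq S_{12}$ is recorded in the proof of \cite[Proposition~3.5]{Tur}, and by Pieri's rule its product with $s_{(1^5)}$ is multiplicity-free. So $S_5\times M_{12}$ is a further multiplicity-free subgroup. We have not classified the subgroups of degree at most $17$.
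\end{remark}

\end{document}
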